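\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\PP}{\mathbb P}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cc}{\mathbf c}
\newcommand{\Kb}{\bar K}
\newcommand{\Mb}{\bar M}

\begin{document}
\title{\Large\bf Large Deviation Principle for Stochastic Coagulation Processes with Gelation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{145mm}
{\bf Abstract.} We prove a pathwise large deviation principle for the empirical measure and the flux of the Marcus-Lushnikov process and, more generally, of Norris's cluster coagulation model. The upper and lower bounds match on all paths, before and after gelation, and no uniqueness is assumed for the limit equation. For kernels of at most multiplicative growth, the main hypothesis is that large clusters act on small ones through conserved quantities. An example shows that the principle can fail without it. For superlinear kernels we obtain a different rate function, which is finite only on paths that keep all their mass until they collapse completely. Together the two results cover the kernels $x^ay^b+x^by^a$ for all real $a,b$.

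\vspace{3mm}{\bf Keywords:} Large deviation principle; Marcus-Lushnikov process; Smoluchowski equation; Flory equation; Instantaneous gelation.
\end{minipage}
\end{center}

\section{Introduction}

A large deviation principle (LDP) measures, on an exponential scale, how unlikely it is that a random system strays from its deterministic limit. For Markov processes the answer is usually an action functional on paths, as in the theory of Freidlin and Wentzell \cite{FW}. General accounts are given in \cite{DZ,DE,FK}.

For particle systems with jumps, the upper bound usually follows from exponential martingales. The lower bound is proved by steering the system along a given path, and the standard argument needs the steered limit equation to have only one solution. With finitely many species this difficulty can be removed by approximation \cite{DRW,PR}. On unbounded state spaces it is much more serious, and the lower bounds in \cite{BBBC,He,Sun} are restricted to special classes of paths.

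This paper treats the problem for coagulation. In the Marcus-Lushnikov process \cite{Lu,Ma}, two clusters of masses $x$ and $y$ merge at rate $K(x,y)/N$. As $N\to\infty$ the concentrations are formally governed by Smoluchowski's equation
\begin{equation}\label{smol}
\frac{d}{dt}\mu_t(x)=\frac12\sum_{y<x}K(y,x-y)\mu_t(y)\mu_t(x-y)-\mu_t(x)\sum_yK(x,y)\mu_t(y).
\end{equation}
If $K$ grows fast enough, part of the mass escapes in finite time to infinitely large clusters, called the gel; see the survey \cite{Al}. If $K$ grows linearly in one variable, the gel absorbs finite clusters and (\ref{smol}) must be replaced by Flory's equation. Limit theorems in these regimes, also for clusters with a position or an internal structure, can be found in \cite{AIM,FG,No1,No2}. If the growth is superlinear, gelation is instantaneous \cite{CdC,Je,Re,vD}.

Less is known about large deviations. For bilinear kernels the state at a fixed time is the component structure of a random graph, and its LDP is proved in \cite{AKLP1,AKP}. Andreis, K\"onig, Langhammer and Patterson \cite{AKLP2} represent a spatial model as a Gibbs ensemble of coagulation histories and prove an LDP under a conditioning which keeps the mass in finite clusters. Sun \cite{Sun} proves a pathwise upper bound and a restricted lower bound for $k$-nary systems, which include coagulation. The closest work is that of Shi and Sun \cite{SS} on large deviation bounds for cluster coagulation with gelation. We have not seen its full text, and we claim no priority for the upper bound in Theorem \ref{t1} or for the form of its rate function. As far as we know, matching bounds on all paths have not been established for general gelling kernels, and no LDP is known for superlinear kernels.

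We prove the full LDP in both regimes. The method loosely resembles the strategy of Hong, Li and Liu \cite{HLL} for McKean-Vlasov SPDEs. Building on \cite{LSZZ} and \cite{CM}, they freeze the measure argument of the controlled equation at a deterministic flow, and they replace a missing compactness by a one-sided estimate and a time discretization. We also freeze a deterministic flow, namely the target path $\mu$, and let the controlled state $\nu$ react only through $\nu\wedge\mu$. This gives a one-sided estimate which closes by induction on the mass, so that uniqueness for the original control is never needed. The missing compactness is the escape of mass to infinity. We handle it on a time grid: at each grid time the surplus clusters are set aside, and during the next step they are merged into a single giant. They may carry much of the mass, but there are so few of them that the cost is negligible.

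Section 2 contains the framework and the main theorems, which are proved in Section 3. Section 4 gives examples, including a kernel between $xy$ and $4xy$ for which no LDP holds.

\section{Main Results}

\subsection{Mathematical framework}

We use the model of \cite{No2}. Let $E$ be a Polish space and let $m:E\to[1,\infty)$ be an unbounded continuous function, the mass, such that the sets $E_R=\{m\le R\}$ are compact. Let $K(x,y,dz)$ be a finite kernel from $E^2$ to $E$ which is symmetric and weakly continuous in $(x,y)$, and put $\Kb(x,y)=K(x,y,E)$. For a function $\varphi$ on $E$ write
$$\Delta\varphi(x,y,z)=\varphi(z)-\varphi(x)-\varphi(y).$$
We call $\varphi$ \emph{additive} if $\Delta\varphi(x,y,\cdot)=0$ holds $K(x,y,\cdot)$-a.e.\ for all $x,y$. We assume that $m$ is additive.

In the $N$-th system, each unordered pair of clusters $x,y$ is replaced by one cluster in $dz$ at rate $K(x,y,dz)/N$. Let $\mu^N_t=N^{-1}\sum_i\delta_{x_i(t)}$, where the sum runs over the clusters present at time $t$. The initial states are deterministic, and we always assume that
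\begin{equation}\label{init}
\mu^N_0\to\xi\ \text{ weakly},\qquad \la m,\mu^N_0\ra\to M_0:=\la m,\xi\ra\in(0,\infty).
\end{equation}
We consider two sets of conditions on the kernel.

\begin{hypothesis}\label{h1}
There are constants $C,c>0$ and $p\ge0$ for which the following hold.
\begin{enumerate}
\item[{\bf(H1)}] (Growth) $\Kb(x,y)\le Cm(x)m(y)$.
\item[{\bf(H2)}] (Action of large clusters) There is a continuous function $\ell$ on $E^2$ with $0\le\ell(x,y)\le Cm(x)m(y)$ such that every $\ell(x,\cdot)$ is additive and, for every $R$,
$$\lim_{m(y)\to\infty}\ \sup_{x\in E_R}\frac{|\Kb(x,y)-\ell(x,y)|}{m(y)}=0.$$
\item[{\bf(H3)}] (Positivity or sublinearity) Either {\rm(a)} $\Kb(x,y)\ge c\,(m(x)+m(y))^{-p}$, or {\rm(b)} $\ell=0$ and $\Kb(x,y)/(m(x)m(y))\to0$ as $m(x)+m(y)\to\infty$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{h2}
There are constants $C,c>0$, $b>1$ and $a\in(-\infty,b]$ such that, with $\Phi(x,y)=m(x)^am(y)^b+m(x)^bm(y)^a$, the following hold.
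\begin{enumerate}
\item[{\bf(H4)}] (Superlinearity) $\Kb\ge c\,\Phi$.
\item[{\bf(H5)}] (Growth) $\Kb\le C\Phi$, and $\la m^b,\mu_0^N\ra\to\la m^b,\xi\ra<\infty$.
\end{enumerate}
\end{hypothesis}

\begin{Rem}
For $E=\mathbb N$ and under {\rm(H1)}, condition {\rm(H2)} only asks that $\lim_y\Kb(x,y)/y$ exist for each $x$. Conditions of this kind are used to derive Flory's equation in \cite{AIM,FG,No2}. Models in which the gel acts through a quantity that is not conserved are outside the scope of this paper. Proposition \ref{counter} shows that {\rm(H2)} cannot simply be dropped.
\end{Rem}

Fix $T>0$ and $\Mb=\sup_N\la m,\mu_0^N\ra$. The set $\mathscr M$ of nonnegative measures $\nu$ on $E$ with $\la m,\nu\ra\le\Mb$ is weakly compact. Let $\hat E=E\cup\{\infty\}$ be the one-point compactification and $\Gamma=[0,T]\times\hat E^3$. The \emph{empirical flux} is
$$Q^N=\frac1{2N}\sum\big(\delta_{(t,x,y,z)}+\delta_{(t,y,x,z)}\big),$$
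summed over the mergers $x,y\to z$ at times $t\le T$. It belongs to the weakly compact set $\mathscr Q$ of measures on $\Gamma$ which are symmetric in $(x,y)$ and have total mass at most $\Mb$.

We write $\|\cdot\|$ for the total variation norm and $\|\nu\|_m=\la m,|\nu|\ra$. On $\mathscr M$ and $\mathscr Q$ we fix compatible metrics, both denoted by $\rho$, which are dominated by the total variation distance.

\subsection{Large deviation principle}

\begin{definition}
Random elements $Z^N$ of a Polish space satisfy the LDP with good rate function $I$ if the sets $\{I\le r\}$, $r<\infty$, are compact and, for every Borel set $A$,
$$-\inf_{A^\circ}I\le\liminf_N\frac1N\log\PP(Z^N\in A)\le\limsup_N\frac1N\log\PP(Z^N\in A)\le-\inf_{\bar A}I.$$
\end{definition}

Let $\hh(r)=r\log r-r+1$. For Radon measures $\alpha,\beta$ on a locally compact Polish space, put $\Ent(\alpha|\beta)=\int\hh(d\alpha/d\beta)d\beta$ if $\alpha\ll\beta$, and $\Ent(\alpha|\beta)=\infty$ otherwise. We recall that
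\begin{equation}\label{dual}
\Ent(\alpha|\beta)=\sup_{F\in C_c}\big\{\alpha(F)-\beta(e^F-1)\big\}.
\end{equation}

With the convention $\varphi(\infty)=0$, the \emph{balance equation} for a pair $(\mu,Q)$ is
\begin{equation}\label{bal}
\la\varphi,\mu_t\ra=\la\varphi,\xi\ra+\int_{[0,t]\times\hat E^3}\Delta\varphi\,dQ,\qquad\varphi\in C_c(E).
\end{equation}
It is an identity between finite measures on $E$, so it extends to bounded Borel $\varphi$. For a path $\mu$ in $\mathscr M$ define
\begin{gather*}
S^\mu=\tfrac12\,dt\,\mu_t(dx)\mu_t(dy)K(x,y,dz),\\
g^\mu_t(x)=\la\ell(x,\cdot),\xi-\mu_t\ra^+,\qquad G^\mu=g_t^\mu(x)\,dt\,\mu_t(dx).
\end{gather*}
Here $g_t^\mu(x)$ is the rate at which the gel absorbs a cluster $x$. For a measure $G$ on $[0,T]\times E$, let $\hat G$ be the average of its images under $(t,x)\mapsto(t,x,\infty,\infty)$ and $(t,x)\mapsto(t,\infty,x,\infty)$. Set
\begin{equation}\label{rate}
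I(\mu,Q)=\begin{cases}\Ent(Q\,|\,S^\mu+\hat G^\mu)&\text{if (\ref{bal}) holds for all }t\in[0,T],\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
Let $\mathscr X=D([0,T];\mathscr M)\times\mathscr Q$, with the Skorokhod topology on the first factor.

\begin{theorem}\label{t1}
Under {\rm(H1)-(H3)}, the pairs $(\mu^N,Q^N)$ satisfy the LDP on $\mathscr X$ with good rate function $I$.
\end{theorem}

For superlinear kernels the limit paths jump, and a weaker topology is needed. Let $\mathscr X'$ be the space of pairs $(\mu,S)$, where $\mu:[0,T]\to\mathscr M$ is measurable and defined up to null sets, and $S$ is a symmetric measure on $[0,T]\times E^3$ of mass at most $\Mb$. We use the metric $\int_0^T\rho(\mu_t,\mu'_t)dt$ for $\mu$ and the vague topology for $S$.

We say that $(\mu,S)$ has \emph{lifetime} $\zeta\in[0,T]$ if a version of $\mu$ satisfies (\ref{bal}) with flux $S$ and $\la m,\mu_t\ra=M_0$ for $t<\zeta$, and $\mu_t=0$ for $t>\zeta$. Set
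\begin{equation}\label{rate2}
I'(\mu,S)=\begin{cases}\Ent(S\,|\,S^\mu)&\text{if $(\mu,S)$ has a lifetime},\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{t2}
Under {\rm(H4)} and {\rm(H5)}, the pairs $(\mu^N,Q^N)$ satisfy the LDP on $\mathscr X'$ with good rate function $I'$. The only zero of $I'$ is $(0,0)$.
\end{theorem}

The proof also gives the following result, which needs no upper bound on the kernel.

\begin{theorem}\label{t3}
Assume {\rm(H4)}. For all $t,\delta>0$,
$$\limsup_N\frac1N\log\PP\big(\la1,\mu_t^N\ra\ge\delta\big)<0.$$
If moreover $a+b>1$, the first time at which only one cluster remains tends to $0$ in probability.
\end{theorem}

\begin{Rem}
The last property is called complete and instantaneous gelation. The earlier proofs known to us \cite{Je,Re} concern kernels which exceed $xy$ by a growing factor, such as $x^by+xy^b$. Theorem \ref{t3} also applies to $x^b+y^b$.
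\end{Rem}

\section{Proof of main results}

We first introduce a skeleton equation with bounded controls and show that its solutions approximate every path of finite cost. We then realize these solutions by controlled particle systems, which gives the lower bounds, and finally prove the upper bounds.

Constants $C$ may change from line to line. Under Hypothesis \ref{h1} we put $b=1$, and under Hypothesis \ref{h2} we put $\ell=0$. In both cases $\Kb(x,y)\le Cm(x)^bm(y)^b$, and $m^b$ is uniformly integrable for $(\mu_0^N)$.

Let $J\in\mathbb N$, $\tau=T/J$, $t_j=j\tau$ and $t_{-1}=0$. For a path $\nu$ define the delayed absorption rate
$$g^{\nu,\tau}_t=g^\nu_{t_{j-1}},\qquad t\in[t_j,t_{j+1}).$$
The last grid interval is understood to contain $T$. A \emph{control} $\cc=(k,u,q)$ consists of bounded Borel functions $k\ge0$ on $[0,T]\times E^3$ and $u\ge0$ on $[0,T]\times E$, both with compact support and with $k$ symmetric in $(x,y)$, and of Borel functions $q_j:E\to[0,1]$, $0<j<J$. Its \emph{skeleton equation} is
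\begin{equation}\label{skel}
\left\{\begin{aligned}
&\la\varphi,\nu_t\ra=\la\varphi,\nu_{t_j}\ra+\int_{(t_j,t]\times\hat E^3}\Delta\varphi\,dQ^\cc,\qquad t\in[t_j,t_{j+1}),\\
&\nu_0=\xi,\qquad\nu_{t_j}=q_j\,\nu_{t_j-},\quad 0<j<J,
\end{aligned}\right.
\end{equation}
where $Q^\cc=kS^\nu+\hat G^\cc$ and $G^\cc=u\,g^{\nu,\tau}\,dt\,\nu_t(dx)$. The cost of $\cc$ and the number of clusters which it sets aside are
\begin{align*}
\mathcal C(\cc)&=\int\hh(k)\,dS^\nu+\int(\log u-1)\,dG^\cc+G^\nu(1),\\
D(\cc)&=\sum_{0<j<J}D_j,\qquad D_j=\la1-q_j,\nu_{t_j-}\ra.
\end{align*}
We call $\cc$ \emph{pure} if $J=1$ and $u=0$. In that case $g^\nu=0$, $D(\cc)=0$ and $\mathcal C(\cc)=\int\hh(k)dS^\nu$.

\begin{lemma}\label{l1}
Assume Hypothesis \ref{h1} or \ref{h2}. For every control $\cc$, equation (\ref{skel}) has a unique solution $\nu$ with values in $\mathscr M$. There are continuous controls $\cc'$ on the same grid, pure if $\cc$ is pure, whose solutions $\nu'$ make
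$$\sup_t\|\nu'_t-\nu_t\|_m+\|Q^{\cc'}-Q^\cc\|+|\mathcal C(\cc')-\mathcal C(\cc)|+|D(\cc')-D(\cc)|$$
arbitrarily small.
\end{lemma}

\begin{proof}
On each grid interval $g^{\nu,\tau}$ is determined by the past. Hence (\ref{skel}) is there a quadratic equation with bounded, compactly supported rates, and it is locally Lipschitz for $\|\cdot\|_m$. The loss term is $\nu_t$ times a bounded function, so positivity is preserved. The mass does not increase. This gives global existence and uniqueness.

Choose continuous $k',u',q'_j$ with the same bounds, with $k'$ symmetric and $k',u'$ supported in a fixed compact set, which approximate $k,u,q_j$ within $\eta$ in $L^1(S^\nu)$, $L^1(dt\,\nu_t)$ and $L^1(m\nu_{t_j-})$ respectively. Subtracting the two equations gives
$$\|\nu'_t-\nu_t\|_m\le C_\cc\,\eta+C_\cc\int_0^t\sup_{r\le s}\|\nu_r'-\nu_r\|_m\,ds.$$
By Gronwall's lemma the paths converge as $\eta\to0$, and so do the fluxes and $D$. The terms of $\mathcal C$ containing $k\log k-k$ and $u\log u-u$ converge because $r\log r-r$ is uniformly continuous on bounded sets and vanishes at $0$. The remaining terms are $S^\nu(1)$ and $G^\nu(1)$. They converge because $\nu_t,\nu'_t\le\xi$ outside a fixed compact set and $\la m^b,\xi\ra<\infty$.
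\end{proof}

The next lemma is the main step.

\begin{lemma}\label{l2}
{\rm(i)} Assume Hypothesis \ref{h1} and let $I(\mu,Q)<\infty$. There are numbers $\varepsilon_\tau\ge0$ with $\varepsilon_\tau\log(1/\tau)\to0$ as $\tau\to0$ and, for each small $\tau$, controls $\cc_n$ with solutions $\nu^n$ such that
\begin{gather}
\limsup_n\max\Big\{\sup_t\|\nu^n_t-\mu_t\|,\ \|Q^{\cc_n}-Q\|,\ D(\cc_n)\Big\}\le\varepsilon_\tau,\label{close}\\
\limsup_{\tau\to0}\limsup_n\mathcal C(\cc_n)\le I(\mu,Q).\label{cost}
\end{gather}

{\rm(ii)} Assume Hypothesis \ref{h1} or \ref{h2}. Let $(\mu,S)\in\mathscr X'$ satisfy (\ref{bal}) on $[0,T]$ and $\Ent(S|S^\mu)<\infty$. Then $S^\mu$ is finite, and there are pure controls $\cc_n$ with $Q^{\cc_n}\le S$ such that $\sup_t\|\nu^n_t-\mu_t\|+\|Q^{\cc_n}-S\|\to0$ and
$$\limsup_n\big(\mathcal C(\cc_n)-S^{\nu^n}(1)\big)\le\Ent(S|S^\mu)-S^\mu(1).$$
\end{lemma}

\begin{proof}
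We begin with (i). Write $g=g^\mu$, $g^\tau=g^{\mu,\tau}$ and $M_t=\la m,\mu_t\ra$. Since the entropy is finite,
$$Q=S+\hat G,\qquad S=kS^\mu,\qquad G=h\,dt\,\mu_t(dx),$$
where $k$ is symmetric, $\log k\in L^1(S)$ and $\log(h/g)\in L^1(G)$.

\emph{Step 1. Delaying the gel.} If $\varphi\ge0$ is additive, then $\Delta(\varphi\wedge R)\le0$ holds $Q$-a.e. By (\ref{bal}) and monotone convergence, $\la\varphi,\mu_t\ra$ is nonincreasing. Applying this to $m$, $\ell(x,\cdot)$ and $Cm(x)m-\ell(x,\cdot)$, we get
$$0\le g_t(x)-g_s(x)\le Cm(x)(M_s-M_t),\qquad s\le t.$$
Let $A_\tau=\{(t,x):g_t^\tau(x)\le(1-\sqrt\tau)g_t(x)\}$. Then
$$G^\mu(A_\tau)\le\tau^{-1/2}\int_0^T\la g_t-g^\tau_t,\mu_t\ra dt\le C\tau^{1/2}\sum_{j<J}(M_{t_{j-1}}-M_{t_{j+1}})\le C\tau^{1/2}.$$
Put $\varepsilon_\tau=G(A_\tau)$. Splitting according to whether $h/g\le\tau^{-1/4}$, we find
$$\varepsilon_\tau\le C\tau^{1/4}+\frac4{\log(1/\tau)}\int_{\{h/g>\tau^{-1/4}\}}\log\frac hg\,dG.$$
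Hence $\varepsilon_\tau\log(1/\tau)\to0$.

\emph{Step 2. The equation with frozen target.} Set
$$k_n=(k\wedge n)1_{\{x,y,z\in E_n\}},\qquad h_n=(h\wedge ng^\tau)1_{A_\tau^c}1_{\{x\in E_n\}}.$$
Then $k_n\uparrow k$. Also $h_n\uparrow h1_{A_\tau^c}$, because $g^\tau>0$ off $A_\tau$. We let $\nu^n$ start from $\xi$ and evolve between grid times with the flux $S^n+\hat G^n$, where
\begin{equation}\label{frozen}
\bar\nu^n_t=\nu_t^n\wedge\mu_t,\qquad S^n=k_nS^{\bar\nu^n},\qquad G^n=h_n\,dt\,\bar\nu_t^n(dx).
\end{equation}
At the interior grid times we put $\nu^n_{t_j}=\nu^n_{t_j-}\wedge\mu_{t_j}$. Notice that $S^n\le S$ and $G^n\le G$.

To construct $\nu^n$, let $\sigma_0$ be the sum of $\xi$ and the $z$-marginal of $S$, so that $\mu_t\le\sigma_0$. Put
$$\sigma=\sigma_0+\iint\frac{K(x,y,\cdot)}{1+\Kb(x,y)}\,\sigma_0(dx)\sigma_0(dy).$$
The gain term in (\ref{bal}) is the $(t,z)$-marginal of $S$, and the loss term is $G$ plus twice the $(t,x)$-marginal of $S$. They have densities $\alpha,\beta\in L^1(dt\otimes\sigma)$, and $f_t=d\mu_t/d\sigma$ satisfies $\partial_tf=\alpha-\beta$.

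The equation for $f^n=d\nu^n/d\sigma$ has the form $\partial_tf^n=\alpha^n-\beta^n$, where $\alpha^n,\beta^n$ are computed in the same way from (\ref{frozen}), with $(f^n)^+\wedge f$ as the density of $\bar\nu^n$. Its right side is globally Lipschitz in $L^1(\sigma)$, so there is a unique solution. Since $\beta^n\le C_n(f^n)^+$, the solution is nonnegative. Its mass does not increase.

We have $\alpha^n\le\alpha$ and $\beta^n\le\beta$. At a grid time $(f-f^n)^+$ is unchanged and $(f^n-f)^+$ is reset to zero. Therefore, $\sigma$-a.e.,
\begin{align}
(f_t-f_t^n)^+&\le\int_0^t(\alpha-\alpha^n)\,ds,\label{deficit}\\
(f^n_t-f_t)^++\sum_{0<j<J,\ t_j\le t}(f^n_{t_j-}-f_{t_j})^+&\le\int_0^t(\beta-\beta^n)\,ds.\label{excess}
\end{align}

\emph{Step 3. Induction on the mass.} We claim that $(S-S^n)(m(z)\le i)\to0$ for every $i\in\mathbb N$. For $i=1$ this is clear, as $m(z)\ge2$ holds $S$-a.e. If it holds for $i$, then (\ref{deficit}) gives $\sup_t(\mu_t-\bar\nu_t^n)(E_i)\to0$. A merger with $m(z)\le i+1$ has $x,y\in E_i$. So for $n\ge L\vee(i+1)$,
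$$(S-S^n)(m(z)\le i+1)\le\int(k-k\wedge L)\,dS^\mu+C_iL\sup_t(\mu_t-\bar\nu^n_t)(E_i).$$
Letting $n\to\infty$ and then $L\to\infty$ proves the claim.

Since $S$ is finite and $S^n\le S$, it follows that $\|S-S^n\|\to0$. By (\ref{deficit}), $\sup_t\|\mu_t-\bar\nu_t^n\|\to0$. Each $h_L$ is bounded, so the same truncation argument gives $\|1_{A_\tau^c}G-G^n\|\to0$. The $\sigma$-integral of the right side of (\ref{excess}) is at most $2\|S-S^n\|+\|G-G^n\|$, which tends to $\varepsilon_\tau$.

Let $\theta_t=d\bar\nu^n_t/d\nu^n_t\in[0,1]$. Since $\nu^n_{t_j}\le\mu_{t_j}$ for $j<J$, we have $g^{\nu^n,\tau}\ge g^\tau$. Thus $\nu^n$ solves (\ref{skel}) for the control $\cc_n$ given by
$$k^n=k_n\,\theta_t(x)\theta_t(y),\qquad u^n=\frac{h_n\,\theta_t(x)}{g^{\nu^n,\tau}}\le n,\qquad q^n_j=\frac{d\nu^n_{t_j}}{d\nu^n_{t_j-}},$$
where $0/0=0$, and $Q^{\cc_n}=S^n+\hat G^n$. The estimates just obtained prove (\ref{close}).

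\emph{Step 4. The cost.} We have $k^n\le k$, and $u^n\le(1-\sqrt\tau)^{-1}h/g$ off $A_\tau$. By dominated convergence,
\begin{align}
\limsup_n\int(\log k^n-1)\,dS^n&\le\int(\log k-1)\,dS,\label{solcost}\\
\limsup_n\int(\log u^n-1)\,dG^n&\le\int_{A_\tau^c}\Big(\log\frac hg-1\Big)dG+C\sqrt\tau.\notag
\end{align}
For $t\in[t_j,t_{j+1})$ we have $\la m,\nu^n_t\ra\le M_{t_j}$, so
$$\|\nu^n_t-\mu_t\|_m\le M_{t_j}-M_t+2\la m,\mu_t-\bar\nu^n_t\ra.$$
The last term is bounded and tends to $0$ for every $t$. Hence $\limsup_n\int_0^T\|\nu^n_t-\mu_t\|_mdt\le\Mb\tau$. By the bounds on $\Kb$ and $\ell$,
$$\limsup_n\big(|S^{\nu^n}(1)-S^\mu(1)|+|G^{\nu^n}(1)-G^\mu(1)|\big)\le C\tau.$$
Adding these estimates and using $G(A_\tau)\to0$ gives (\ref{cost}).

For (ii), the inequality $\hh(r)\ge\frac12-r\log2$ shows that $S^\mu$ is finite. We repeat Steps 2 and 3 with $J=1$ and $G=0$. They use only the local boundedness of $\Kb$. The assertion on the cost is then (\ref{solcost}).
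\end{proof}

We now construct the controlled particle system. Below, $H(\cdot|\cdot)$ is the relative entropy of probability measures, and the probability space is enlarged by an independent sequence of uniform random variables.

\begin{proposition}\label{p1}
{\rm(i)} Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)(a)}. Let $\cc$ be a continuous control with solution $\nu$, and write $D=D(\cc)$. There are probability measures $\tilde\PP_N\ll\PP$ such that, for every $\eta>0$,
\begin{equation}\label{lln}
\tilde\PP_N\Big(\sup_t\rho(\mu^N_t,\nu_t)\le D+\eta,\ \rho(Q^N,Q^\cc)\le D+\eta\Big)\to1,
\end{equation}
and, with $C$ independent of $\tau$ and $\cc$,
\begin{equation}\label{ent}
\limsup_N\frac1NH(\tilde\PP_N|\PP)\le\mathcal C(\cc)+C\tau+CD\log\frac C{\tau D}.
\end{equation}

{\rm(ii)} Under Hypothesis \ref{h1} or \ref{h2}, the same holds for a continuous pure control, with $\mathcal C(\cc)$ alone on the right of (\ref{ent}).
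\end{proposition}

\begin{proof}
\emph{Step 1. Construction.} Every cluster is either \emph{free} or \emph{stored}. Initially all are free, and the product of a merger is free if and only if both partners are free. At time $t_j$, $0<j<J$, each free cluster $x$ is stored with probability $1-q_j(x)$, independently, using the auxiliary variables. Let $n_j$ be the number of clusters stored at this time, and let $B_j$ be their total mass. Then $\sum_jB_j\le\Mb N$.

If there is exactly one stored cluster at time $t_j-$, then for $t\in[t_j,t_{j+1})$ we call the cluster $Y_t$ containing it the \emph{giant}, and we put $\gamma_t(x)=\Kb(x,Y_t)/N$. Otherwise there is no giant in this interval and $\gamma_t=0$. Under $\tilde\PP_N$ the rates are as follows.
\begin{enumerate}
\item[(1)] Two free clusters merge at rate $k(t,x,y,z)K(x,y,dz)/N$.
\item[(2)] A free cluster $x$ merges with the giant at rate $u(t,x)\big(\gamma_t(x)\wedge g_t^{\nu,\tau}(x)\big)$. The law of the product is unchanged.
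\item[(3)] While there are at least two stored clusters, their mutual rates are multiplied by a common factor, chosen so that the total is $r_N=2\Mb N/\tau$.
\item[(4)] All other mergers are suppressed.
\end{enumerate}
For fixed $N$ these rates are bounded multiples of the original ones, so $\tilde\PP_N\ll\PP$.

There are never more than $\Mb N$ clusters, while a clock of rate $r_N$ rings $2\Mb N$ times on average in a grid interval. Hence the event $\mathcal E_N$ that there is at most one stored cluster at every time $t_j-$ has $\tilde\PP_N$-probability tending to one.

\emph{Step 2. Convergence.} Let $\nu^N$ be the empirical measure of the free clusters. Outside a fixed compact set we have $\nu^N_t\le\mu_0^N$, so $m^b$ is uniformly integrable for these measures. By (H2),
$$\sup_{x\in E_R,\ m(y)\le\Mb N}N^{-1}|\Kb(x,y)-\ell(x,y)|\to0.$$
On $\mathcal E_N$, for $t\in[t_j,t_{j+1})$, everything that was stored by time $t_{j-1}$ lies in the giant. Since $\ell(x,\cdot)$ is additive and nonnegative, on $\mathcal E_N$ we obtain
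\begin{equation}\label{giant}
\la\ell(x,\cdot),\mu^N_0-\nu^N_{t_{j-1}}\ra-o(1)\le\gamma_t(x)\le\la\ell(x,\cdot),\mu^N_0-\nu^N_t\ra+o(1),
\end{equation}
locally uniformly in $x$.

We show by induction over the grid intervals that $\nu^N\to\nu$ uniformly in time and that the flux of the mergers (1) and (2) tends to $Q^\cc$, both in probability. Convergence passes across a grid time by Chebyshev's inequality and the continuity of $q_j$, which also gives $n_j/N\to D_j$. On the next interval, the induction hypothesis and (\ref{giant}) show that the rate in (2) equals $ug^{\nu,\tau}+o(1)$ uniformly. Mergers of type (2) with $m(Y_t)\le\sqrt N$ have total rate $O(\sqrt N)$, so in the limit the partner and the product are at $\infty$.

The total rate of (1) and (2) is $O(N)$ and the jumps have size $O(1/N)$. Thus the paths are tight on the interval, and the martingale parts of the flux, tested against bounded functions, have variance $O(1/N)$. The limiting rates are continuous with compact support. Every limit point therefore solves (\ref{skel}) on this interval, and uniqueness completes the induction.

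Both the number of stored clusters and the number of mergers (3) are at most $\sum_jn_j$. This proves (\ref{lln}).

\emph{Step 3. Entropy.} By Girsanov's theorem for jump processes, $H(\tilde\PP_N|\PP)$ is the $\tilde\PP_N$-expectation of the integral of $\hh(\text{new rate}/\text{old rate})$ against the old rates. We estimate the four kinds of mergers separately. After division by $N$, the random quantities below are bounded by constants depending only on $\cc$ and $\tau$, so we may work on $\mathcal E_N$ and pass to the limit in expectation.

By Step 2 and uniform integrability, the mergers (1) contribute at most $\int\hh(k)dS^\nu$ in the limit.

For (2), put $\gamma'=\gamma\wedge g^{\nu,\tau}$. Then
$$\gamma\,\hh(u\gamma'/\gamma)\le\gamma'(u\log u-u)+\gamma.$$
By (\ref{giant}) and $\gamma_t(x)\le Cm(x)$, the limiting contribution is at most $\int(\log u-1)dG^\cc+G^\nu(1)$.

During $[t_j,t_{j+1})$, every pair in (3) or (4) contains a stored cluster other than the giant, and these clusters have total mass at most $B_j$. By (H1), the old rates of all such pairs add up to at most $CB_j$. Their integral over $[0,T]$ is at most $C\tau N$. This accounts for (4).

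For (3), let $\lambda$ be the total old rate of the pairs of stored clusters. The entropy rate is $r_N\log(r_N/\lambda)-r_N+\lambda$, and the term $\lambda$ has just been counted. The integral of the first term has the same expectation as the sum of $\log(r_N/\lambda)$ over the mergers (3). If there are $i\ge2$ stored clusters, the lightest $2\vee\lceil i/2\rceil$ of them have masses at most $2\Mb N/i$ and form at least $i^2/16$ pairs. By (H3)(a), $\lambda\ge C^{-1}N(i/N)^{p+2}$, so
$$\log\frac{r_N}\lambda\le\log\frac C\tau+(p+2)\log\frac{\Mb N}i.$$
In $[t_j,t_{j+1})$ the number $i$ decreases from at most $n_j+1$. The sum over this interval is therefore at most
$$n_j\log\frac C\tau+(p+2)\,n_j\log\frac{e\Mb N}{n_j}.$$
Finally, $\sum_jD_j\log(e\Mb/D_j)\le D\log(e\Mb J/D)$ by concavity. This proves (\ref{ent}).

For a pure control no cluster is ever stored and only the mergers (1) are present. Neither (H2) nor (H3) is then used, and (ii) follows.
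\end{proof}

To turn Proposition \ref{p1} into a lower bound we use the entropy inequality
\begin{equation}\label{entineq}
\log\PP(A)\ge-\frac{H(\tilde\PP_N|\PP)+\log2}{\tilde\PP_N(A)}.
\end{equation}

We turn to the upper bounds. For a point $w$ of $\mathscr X$ or $\mathscr X'$, let
$$\bar I(w)=-\inf_{U}\limsup_N\frac1N\log\PP\big((\mu^N,Q^N)\in U\big),$$
where $U$ runs over the neighbourhoods of $w$. By an \emph{approximating sequence} for $w$ we mean a sequence of possible values of $(\mu^N,Q^N)$, along some subsequence of $N$, which converges to $w$. The compensator of $Q^N$ is
$$\Lambda^N=\frac1{2N^2}\sum_{i\ne j}dt\,\delta_{x_i(t)}(dx)\,\delta_{x_j(t)}(dy)\,K(x,y,dz).$$
For bounded symmetric $F$, the variable $\exp\{NQ^N(F)-N\Lambda^N(e^F-1)\}$ has mean one. Chebyshev's inequality gives
\begin{equation}\label{local}
\bar I(w)\ge\inf\ \liminf_N\big\{Q^N(F)-\Lambda^N(e^F-1)\big\},
\end{equation}
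where the infimum is over all approximating sequences for $w$, and $\inf\emptyset=\infty$.

\begin{proposition}\label{p2}
Under {\rm(H1)} and {\rm(H2)}, the pairs $(\mu^N,Q^N)$ are exponentially tight in $\mathscr X$, and $\bar I\ge I$.
\end{proposition}

\begin{proof}
By (H1) the total jump rate is at most $CN$, and each jump moves $\mu^N$ by at most $3/N$. Comparison with a Poisson process gives, for $\eta>0$,
$$\lim_{\delta\to0}\limsup_N\frac1N\log\PP\Big(\sup_{|t-s|\le\delta}\rho(\mu^N_t,\mu_s^N)>\eta\Big)=-\infty.$$
As $\mathscr M$ and $\mathscr Q$ are compact, this implies exponential tightness \cite[Chapter 4]{FK}.

Take an approximating sequence for $(\mu,Q)$. Since the jumps vanish, $\mu$ is continuous and $\mu^N\to\mu$ uniformly. The quantity $\la m\wedge R,\mu_t^N\ra$ never increases, and it drops by $R/N$ when two clusters of mass at least $R$ merge. Hence
\begin{equation}\label{bigbig}
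Q^N\big(m(x)\ge R,\ m(y)\ge R\big)\le\Mb/R,
\end{equation}
and $Q$ is carried by $\Gamma_0=\Gamma\setminus\{x=y=\infty\}$.

We claim that $\Lambda^N(F)\to(S^\mu+\hat G^\mu)(F)$ for $F\in C_c(\Gamma_0)$. By symmetry and a partition of unity, we may suppose that $F$ vanishes for $x$ outside some $E_R$. By (H1) and (H2), the continuous function
$$\Psi_t(x,y)=\int F(t,x,y,z)K(x,y,dz)-F(t,x,\infty,\infty)\ell(x,y)$$
is $o(m(y))$ as $m(y)\to\infty$, uniformly in $(t,x)$. Thus $\la\Psi_t,\mu^N_t\otimes\mu^N_t\ra\to\la\Psi_t,\mu_t\otimes\mu_t\ra$. By additivity and (\ref{init}),
$$\la\ell(x,\cdot),\mu_t^N\ra=\la\ell(x,\cdot),\mu_0^N\ra\to\la\ell(x,\cdot),\xi\ra$$
uniformly on $E_R$, and the limit is at least $\la\ell(x,\cdot),\mu_t\ra$ by lower semicontinuity. The terms with $i=j$, which are absent from $\Lambda^N$, contribute $O(1/N)$. The claim follows.

Symmetric test functions suffice in (\ref{dual}) when both measures are symmetric, by convexity. So (\ref{local}) gives $\bar I(\mu,Q)\ge\Ent(Q|S^\mu+\hat G^\mu)$. If this entropy is finite, then $Q$ has no atoms in time. The balance equation for $(\mu^N,Q^N)$ then passes to the limit, and the entropy equals $I(\mu,Q)$.
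\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.} Let $I(\mu,Q)<\infty$ and let $U$ be a neighbourhood of $(\mu,Q)$. Suppose first that (H3)(a) holds. Take the controls of Lemma \ref{l2}(i), with $\tau$ small and then $n$ large, and make them continuous by Lemma \ref{l1}. For small $\eta$ the event in (\ref{lln}) implies $(\mu^N,Q^N)\in U$. The error terms in (\ref{ent}) tend to $0$ with $\tau$, because $\varepsilon_\tau\log(1/\tau)\to0$. By (\ref{cost}) and (\ref{entineq}),
\begin{equation}\label{lower}
\liminf_N\frac1N\log\PP\big((\mu^N,Q^N)\in U\big)\ge-I(\mu,Q).
\end{equation}

Under (H3)(b) we have $G^\mu=0$, and $\nu\mapsto\la\Kb,\nu\otimes\nu\ra$ is continuous on $\mathscr M$. The pure controls of Lemma \ref{l2}(ii) therefore satisfy $S^{\nu^n}(1)\to S^\mu(1)$, and (\ref{lower}) follows in the same way from Proposition \ref{p1}(ii).

By (\ref{lower}) and Proposition \ref{p2}, the local lower and upper rates both equal $I$. This gives the weak LDP \cite[Theorem 4.1.11]{DZ}. Exponential tightness upgrades it to the LDP with a good rate function \cite[Lemma 1.2.18]{DZ}. \hfill$\Box$

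\medskip
For superlinear kernels we need two more facts. Suppose that $(\mu,S)$ has lifetime $\zeta$ and $S\ll S^\mu$. Since $(m-L)^+=m-m\wedge L$ and the mass is constant, (\ref{bal}) holds for $t<\zeta$ with $\varphi=(m-L)^+$, and $\Delta\varphi\ge0$. Integration against $r(r-1)L^{r-2}dL$ gives
\begin{equation}\label{mom}
\la m^r,\mu_t\ra=\la m^r,\xi\ra+\int_{[0,t]\times E^3}\Delta(m^r)\,dS\in[0,\infty],\qquad r>1,\ t<\zeta.
\end{equation}
Moreover, $\la1,\mu_t\ra$ is nonincreasing and positive on $[0,\zeta)$, and $\mu_t(m>R)\le\Mb/R$. So for every $s<\zeta$ there is $R$ with
\begin{equation}\label{small}
\inf_{t\le s}\mu_t(E_R)>0.
\end{equation}

The following lemma is a version of the nonexistence theorem of van Dongen \cite{vD} and Carr and da Costa \cite{CdC}, and we use their argument.

\begin{lemma}\label{l3}
Under {\rm(H4)}, $I'(\mu,S)=0$ if and only if $(\mu,S)=(0,0)$.
\end{lemma}

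\begin{proof}
The pair $(0,0)$ has lifetime $0$ and no cost. Conversely, let $S=S^\mu$ and suppose that $0<s<\zeta$. For $L\ge1$ put $V_L(t)=\la(m-L)^+,\mu_t\ra$. We have $\Delta(m-L)^+\ge1$ when $m(y)\ge L$. By (H4) and (\ref{small}) there is $c_1>0$, independent of $L$, such that on $[0,s]$
$$V_L'\ge c_1\la m^b1_{\{m\ge L\}},\mu_t\ra\ge c_1L^{b-1}V_L.$$
Hence $V_L(t)\le\Mb\exp\{-c_1L^{b-1}(s-t)\}$, and all moments of $\mu_t$ are finite for $t<s$.

Let $W_r=\la m^r,\mu_t\ra/M_0$. For integers $r\ge2$ we have $\Delta(m^r)\ge r\,m(y)^{r-1}$. By (\ref{mom}) and Jensen's inequality for the probability measure $m\mu_t/M_0$,
$$W_r'\ge c_1rW_{r+b-1}\ge c_1rW_r^{1+\frac{b-1}{r-1}}.$$
Since $W_r$ is finite on $[0,s)$, this forces $W_r(t)^{(b-1)/(r-1)}\le[c_1(b-1)(s-t)]^{-1}$. Letting $r\to\infty$, we see that the essential supremum $L$ of $m$ for $dt\,\mu_t$ on $[0,s/2]\times E$ is finite. By continuity in time, $V_L(s/2)=0$. But $\Kb>0$, so $S^\mu$ charges the mergers before time $s/2$ with $m(x),m(y)\in(3L/4,L]$. Thus $V_L(s/2)>0$, a contradiction. Hence $\zeta=0$.
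\end{proof}

\begin{proposition}\label{p3}
Under {\rm(H4)}, all values of $(\mu^N,Q^N)$ lie in one compact subset of $\mathscr X'$, and $\bar I\ge I'$.
\end{proposition}

\begin{proof}
For bounded $\varphi$, the variation of $t\mapsto\la\varphi,\mu^N_t\ra$ is at most $3\Mb\|\varphi\|_\infty$. Compactness follows from Helly's theorem.

Take an approximating sequence for $(\mu,S)$. Passing to a subsequence, we may assume that $\mu_t^N\to\mu_t$ for a.e.\ $t$. Then $\Lambda^N\to S^\mu$ vaguely on $[0,T]\times E^3$. By (\ref{dual}) and (\ref{local}), $\bar I(\mu,S)\ge\Ent(S|S^\mu)$. It remains to show that $(\mu,S)$ has a lifetime if $\bar I(\mu,S)<\infty$.

Let $t$ be a time of convergence at which $M_t=\la m,\mu_t\ra$ lies in $(0,M_0)$. Choose $R$ with $\mu_t(m<R)>0$. For every $L>R$ we have $\liminf_N\la m1_{\{m>L\}},\mu_t^N\ra\ge M_0-M_t$. By (H4), the lower limit of the density of $\Lambda^N(1)$ at time $t$ is at least
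$$c\,(1\wedge R^a)\,\mu_t(m<R)\,L^{b-1}(M_0-M_t).$$
Since $L$ is arbitrary, this lower limit is infinite. If such times had positive measure, Fatou's lemma would give $\Lambda^N(1)\to\infty$ along every approximating sequence. Then (\ref{local}) with $F=-1$ would give $\bar I(\mu,S)=\infty$.

Thus $M_t\in\{0,M_0\}$ for a.e.\ $t$. Since $\la m\wedge R,\mu^N_t\ra$ is nonincreasing, so is $M_t$ outside a null set. Hence there is $\zeta$ with $M_t=M_0$ for a.e.\ $t<\zeta$ and $\mu_t=0$ for a.e.\ $t>\zeta$. For a.e.\ $t<\zeta$ and all $L\ge1$,
$$Q^N\big([0,t]\times\{m(x)\vee m(y)\ge L\}\big)\le\la(m-L)^+,\mu_t^N\ra\to\la(m-L)^+,\mu_t\ra.$$
So the restrictions of $Q^N$ to $[0,t]\times E^3$ are tight. As $S$ has no atoms in time, (\ref{bal}) holds for a.e.\ $t<\zeta$. Its right side defines a version of $\mu$ on $[0,\zeta)$. The mass of this version is nonincreasing and a.e.\ equal to $M_0$, so it is constant.
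\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.} By Lemma \ref{l3} and Proposition \ref{p3}, every point of $\mathscr X'$ other than $(0,0)$ has a neighbourhood of exponentially small probability. By compactness,
\begin{equation}\label{collapse}
\limsup_N\frac1N\log\PP\big((\mu^N,Q^N)\notin U\big)<0\quad\text{for every neighbourhood $U$ of }(0,0).
\end{equation}
Take $T=t$. If $\la1,\mu^N_t\ra\ge\delta$, then $\int_0^T\la1,\mu_s^N\ra ds\ge\delta T$. This proves the first assertion.

Now let $\kappa=b+(a\wedge0)>1$. With $i\ge2$ clusters, (H4) and Jensen's inequality bound the total rate from below, for large $N$, by
$$\frac cN\sum_jm(x_j)^b\sum_{l\ne j}m(x_l)^a\ge C^{-1}N\Big(\frac iN\Big)^{2-\kappa}.$$
From any state with at most $\delta N$ clusters, the expected time to reach one cluster is therefore at most $CN^{-1}\sum_{i\le\delta N}(i/N)^{\kappa-2}\le C\delta^{\kappa-1}$. Since $\delta$ and $t$ are arbitrary, the second assertion follows from the first. \hfill$\Box$

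\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} By Lemma \ref{l3} and Proposition \ref{p3}, only the local lower bound remains. Let $I'(\mu,S)<\infty$, and let $U$ be an open neighbourhood of $(\mu,S)$. If $\zeta=0$, the bound follows from (\ref{collapse}). Otherwise choose $s\in(0,\zeta)$ such that $(1_{[0,s]}\mu,1_{[0,s]}S)\in U$, and apply Lemma \ref{l2}(ii) on $[0,s]$.

We claim that $S^{\nu^n}(1)\to S^\mu(1)$ on this interval. Since $Q^{\cc_n}\le S$, formula (\ref{mom}) gives
$$\la m^r,\nu^n_t\ra\le\la m^r,\mu_t\ra,\qquad r>1.$$
Since $S^\mu$ is finite, (H4) and (\ref{small}) give $\la m^b,\mu_t\ra<\infty$ for a.e.\ $t$. For these $t$,
$$\la m^b,|\nu_t^n-\mu_t|\ra\le2\la m^b,(\mu_t-\nu^n_t)^+\ra\to0,$$
and hence $\la\Kb,\nu^n_t\otimes\nu^n_t\ra\to\la\Kb,\mu_t\otimes\mu_t\ra$. Next, $\la m^a,\nu^n_t\ra\le C_s\la m^a,\mu_t\ra$. For $a>1$ this was shown above, and for $a\le1$ it follows from (\ref{small}) and $\la m^a,\nu_t^n\ra\le\Mb$. By (H4) and (H5),
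$$\la\Kb,\nu^n_t\otimes\nu_t^n\ra\le C_s\la\Kb,\mu_t\otimes\mu_t\ra.$$
Dominated convergence proves the claim. Consequently $\limsup_n\mathcal C(\cc_n)\le I'(\mu,S)$.

Given $\eta>0$, Lemma \ref{l1} now provides a continuous pure control $\cc$ on $[0,s]$ such that $\mathcal C(\cc)\le I'(\mu,S)+\eta$ and $(1_{[0,s]}\nu,Q^\cc)\in U$. Use the rates of Proposition \ref{p1}(ii) up to time $s$ and the original rates afterwards. The second period adds no entropy.

We have $\mu_s^N\to\nu_s$ in probability and $\la m,\mu_s^N\ra\to M_0=\la m,\nu_s\ra$. Along almost surely convergent subsequences, the Markov property and (\ref{collapse}) show that the restriction of $(\mu^N,Q^N)$ to $(s,T]$ tends to $(0,0)$ in probability. Hence $\tilde\PP_N((\mu^N,Q^N)\in U)\to1$, and (\ref{entineq}) gives the lower bound. We conclude as in the proof of Theorem \ref{t1}. \hfill$\Box$

\section{Application to examples}

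\subsection{The Marcus-Lushnikov process}

Let $E=\mathbb N$, $m(x)=x$, $K(x,y,\cdot)=\Kb(x,y)\delta_{x+y}$ and $\mu_0^N=\delta_1$.

\begin{theorem}\label{t4}
Suppose that $c(x+y)^{-p}\le\Kb(x,y)\le Cxy$ and that $\lambda(x)=\lim_y\Kb(x,y)/y$ exists for each $x$. Then the LDP holds on $\mathscr X$ with the rate function (\ref{rate}), where
$$g_t^\mu(x)=\lambda(x)\Big(1-\sum_yy\,\mu_t(y)\Big).$$
For $\Kb(x,y)=x^ay^b+x^by^a$ with real $a\le b$, this applies if $b\le1$. If $b>1$, the LDP holds on $\mathscr X'$ with the rate function (\ref{rate2}).
\end{theorem}

\begin{proof}
Apply Theorem \ref{t1} with $\ell(x,y)=\lambda(x)y$, and Theorem \ref{t2}.
\end{proof}

The first case includes the Brownian kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$, the shear kernel $(x^{1/3}+y^{1/3})^3$ and the gelling kernels $(xy)^b$, $1/2<b\le1$. The zeros of $I$ are exactly the weak solutions of Flory's equation, that is, of (\ref{smol}) with the extra loss term $g^\mu_t(x)\mu_t(x)$, together with their natural fluxes. Thus every neighbourhood of every such solution has probability $e^{-o(N)}$, whether or not the solution is unique.

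\begin{Rem}
The gel term is needed even for $\Kb=x+y$, which typically produces no gel. Consider $\mu_t=(1-t/2T)\delta_1$, with $S=0$ and $G=(2T)^{-1}dt\,\delta_1$. Here $dG/dG^\mu$ is of order $1/t$, so the cost is finite. The equation steered by these densities is also solved by the constant path $\delta_1$, which is why the usual tilting argument does not reach $\mu$.
\end{Rem}

\subsection{Random graphs and spatial models}

Let $\Sigma$ be a compact metric space. Take for $E$ the set of nonzero finite point measures on $\Sigma$, with $m(x)=x(\Sigma)$, and let $x,y$ merge into $x+y$ with
$$\Kb(x,y)=\iint\psi(s,s')\,x(ds)y(ds'),$$
where $\psi$ is continuous, symmetric and positive. The clusters are the components of an inhomogeneous random graph process. Hypothesis \ref{h1} holds with $\ell=\Kb$. Theorem \ref{t1} therefore gives an LDP for the whole evolution through the phase transition, whereas \cite{AKLP1,AKP} concern one fixed time.

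In the spatial model of \cite{AKLP2}, $E=\Sigma\times\mathbb N$, and the position of a new cluster is drawn from a kernel, which we assume weakly continuous. Theorem \ref{t1} applies, without any conditioning, to every continuous $\Kb$ with the decay in (H3)(b). It also applies under (H1) and (H3)(a) if $\Kb(x,(s,j))/j$ converges as $j\to\infty$, uniformly for $(x,s)\in E_R\times\Sigma$, to a limit $\lambda(x,s)$ which does not depend on $s$. If $\Sigma\subset\mathbb R^d$ is convex and the new cluster is placed at the centre of mass, the limit may be affine in $s$. In both cases $\ell(x,(s,j))=j\lambda(x,s)$ is additive.

\subsection{A kernel without a large deviation principle}

\begin{proposition}\label{counter}
There is a kernel on $\mathbb N$ with $xy\le\Kb(x,y)\le4xy$ such that, for $\mu_0^N=\delta_1$, the variables $X_N=\mu^N_3(\{1\})$ satisfy no LDP. In particular, $(\mu^N,Q^N)$ satisfies no LDP on $\mathscr X$ for $T=3$.
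\end{proposition}

\begin{proof}
Let $N_1=10^7$ and $N_{k+1}=N_k^3$. Put $w=2$ on $\bigcup_k[N_k/2,N_k]$ and $w=1$ elsewhere, and let $\Kb(x,y)=w(x)w(y)xy$. We realize the clusters as the components of a graph on $N$ vertices. Every pair of vertices receives a \emph{basic} edge at rate $1/N$. A pair in different components of sizes $x,y$ also receives an \emph{extra} edge at rate $(w(x)w(y)-1)/N$.

First let $N=N_k$. With probability tending to one, the basic edges form a component of size larger than $N/2$ by time $2$. From then on each isolated vertex is lost at rate at least $3/2-1/N$. Hence $\mathbb EX_N\le e^{-7/2}+o(1)$, and Markov's inequality gives $\PP(X_N\le0.035)\ge0.1$ for large $k$.

Now let $N=N_k^2$. The clusters with $w=2$ have sizes in $[N_1/2,\sqrt N]$. Let $N\beta_t$ be their total mass. They merge with one another at total rate at least $2N(\beta_t^2-N^{-1/2})$, and by (\ref{bigbig}) there are at most $2N/N_1$ such mergers. The exponential martingale with $F=-1$ on these mergers gives
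$$\PP\Big(\int_0^3\beta_t^2dt\ge10^{-6}\Big)\le\exp\big\{2N/N_1-10^{-6}N+o(N)\big\},$$
which is exponentially small. Extra edges at isolated vertices appear at rate at most $N\beta_t$. Outside the event above, the integral of this rate is at most $0.002N$. So the probability of more than $0.005N$ such edges is exponentially small.

The basic edges alone give the process with kernel $xy$. For that kernel every zero of $I$ has $\mu_t(\{1\})=e^{-t}$. By Theorem \ref{t4}, the basic edges leave at least $0.045N$ vertices isolated at time $3$, except with exponentially small probability. Therefore $\PP(X_N<0.04)$ is exponentially small along $N=N_k^2$.

If an LDP held, the upper bound along $N_k$ would force the infimum of the rate function over $[0,0.035]$ to be zero. The lower bound for the open set $(-\infty,0.04)$ would then fail along $N_k^2$. The last assertion follows from the contraction principle.
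\end{proof}

\end{document}
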